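\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\flip}{\operatorname{flip}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fw}[1]{\langle #1\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\begin{document}

\title[Polyhedral Omega by Telescoping]{Polyhedral Omega by Telescoping:
A Short Proof of Correctness and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Polyhedral Omega algorithm of Breuer and Zafeirakopoulos writes the solution
set of a linear Diophantine system as a signed sum of simplicial cones and turns
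this sum into a rational function, in polynomial time if the dimension is fixed.
We give a short proof of their main theorem. When the generators of a cone are
taken in the right order, the terms produced by one elimination step form a
telescoping sum. This replaces the theorems of Brion, Lawrence--Varchenko and Liu
used in the original proof, and degenerate systems need no special treatment.
The same sum gives the splitting rule of Barvinok's decomposition, so that this
part of the theorem is proved as well. All bounds of the original theorem are
recovered, and several are lowered.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article derives the main theorem on Polyhedral Omega
\cite[Theorem~4.13]{BZ} from one elementary identity. We first recall the problem
and the two lines of work that meet in this algorithm.

\subsection*{Linear Diophantine Systems and Their Generating Functions}

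For a set $S\subseteq\RR^d$, let $[S]$ be its indicator function and let
$\Phi_S(z)=\sum_{x\in S\cap\ZZ^d}z^x$, where $z^x=z_1^{x_1}\cdots z_d^{x_d}$.

\begin{problem}\label{prb}
\textbf{Input:} $A\in\ZZ^{m\times d}$ and $b\in\ZZ^m$, defining
$P=\{x\in\RR^d \mid Ax\geq b,\ x\geq 0\}$.

\textbf{Output:} An expression for $\Phi_P$ as a sum of rational functions.
\end{problem}

The polyhedron $P$ may be empty, unbounded, non-simple or of lower dimension.

\subsection*{Partition Analysis and Polyhedral Geometry}

MacMahon's partition analysis \cite{MacMahon}, turned into software by Andrews,
Paule and Riese \cite{APR}, starts from the non-negative orthant and imposes one
inequality at a time by explicit rules. The geometric approach passes to the
vertex cones of $P$ by Brion's theorem \cite{Brion}, triangulates them, and
decomposes the pieces into unimodular cones. Barvinok \cite{Barvinok} showed that
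this can be done in polynomial time for fixed $d$.

Breuer and Zafeirakopoulos \cite{BZ} combined the two approaches. Their algorithm
imposes one inequality at a time, but it operates on half-open simplicial cones
and passes to rational functions only at the end. They justify the elimination
rule with Brion's theorem, the Lawrence--Varchenko decomposition
\cite{Lawrence,Varchenko} and, when the new hyperplane contains the apex, a
deformation theorem of Liu. Xin, Xu and Zhang \cite{XXZ} later obtained the
algorithm as a special case of a constant term method.

\subsection*{Our Contribution}

We show that the elimination rule is the identity
\begin{equation}\label{eq:tele}
 \sum_{j=1}^r\ \prod_{i<j}(Y_i-1)\prod_{i>j}Y_i
 \;=\;\prod_{i=1}^r Y_i-\prod_{i=1}^r(Y_i-1),
\end{equation}
evaluated at indicator functions $Y_i$ of half-spaces. It holds because the $j$-th
summand equals $T_{j-1}-T_j$, where $T_j=\prod_{i\leq j}(Y_i-1)\prod_{i>j}Y_i$.
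Used once, \eqref{eq:tele} cuts a cone by a half-space. Used on both sides of a
hyperplane through the apex, it splits a cone as Barvinok's recursion requires.
In both cases we only exchange and negate inequalities, which makes the
complexity analysis short.

No result of \cite{BZ} and no decomposition theorem for polyhedra is assumed.
Beyond linear algebra and exact arithmetic we use Minkowski's convex body theorem
and lattice basis reduction, and these only for the Barvinok variant.

\subsection*{Organization of this Article}

Section~\ref{sec:cones} proves the identity for cones, and Section~\ref{sec:alg}
reads the algorithm off from it. Section~\ref{sec:complexity} bounds the running
time and ends with the main result, Theorem~\ref{thm:main}.
Section~\ref{sec:related} discusses related work and the origin of the ideas we
use. Section~\ref{sec:summary} concludes.

\section{Symbolic Cones and Their Algebraic Interpretation}\label{sec:cones}

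\subsection{Flips and Pivots}

Following \cite{BZ}, a \emph{symbolic cone} is a triple $C=(V,q,o)$. Here
$V\in\ZZ^{d\times d}$ is a non-singular matrix with primitive columns
$v_1,\dots,v_d$, the \emph{generators}, $q\in\QQ^d$ is the \emph{apex}, and
$o\in\{0,1\}^d$. In the coordinates $y=V^{-1}(x-q)$, the cone is the set defined by
the $d$ inequalities
\[
 y_i\geq 0\quad\text{if }o_i=0,\qquad\qquad y_i>0\quad\text{if }o_i=1 .
\]
Let $Y_i$ be the indicator function of the $i$-th inequality, so that
$[C]=Y_1\cdots Y_d$.

A non-zero vector is \emph{forward} if it is lexicographically positive, and
\emph{backward} otherwise. A cone is forward if its generators are. The forward
cone $\flip(C)$ is obtained by reversing each backward generator $v_i$ and
toggling its $o_i$. This replaces the $i$-th inequality by its negation, and thus
$Y_i$ by $1-Y_i$. Let $\sgn(C)$ be $(-1)^{k}$, where $k$ is the number of backward
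generators. Then
\begin{equation}\label{eq:flip}
 \fw{C}\;:=\;\sgn(C)\,[\flip(C)]
 \;=\;\prod_{v_i\text{ backward}}(Y_i-1)\prod_{v_i\text{ forward}}Y_i .
\end{equation}

Now let $h$ be a rational affine function whose linear part is an integer row
vector $a$. Let $H$ be the indicator function of $h\geq 0$ and put $c_i=av_i$, so
that
\begin{equation}\label{eq:h}
 h=h(q)+c_1y_1+\dots+c_dy_d .
\end{equation}
For $c_j\neq0$, the \emph{pivot} $C^j$ is the cone obtained from $C$ by replacing
the $j$-th inequality with $h\geq0$. Eliminating $y_j$ from $x=q+\sum y_iv_i$ gives
\begin{equation}\label{eq:pivot}
 x=\Bigl(q-\frac{h(q)}{c_j}v_j\Bigr)+h\cdot\frac{v_j}{c_j}
   +\sum_{i\neq j}y_i\cdot\Bigl(v_i-\frac{c_i}{c_j}v_j\Bigr).
\end{equation}
So $C^j$ is again a symbolic cone, and \eqref{eq:pivot} displays its apex and, up
to positive factors, its generators. Its openness vector is $o$ with $o_j$ set to
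$0$.

\subsection{The Telescoping Identity}

Put $J^+=\{j\mid c_j>0\}$ and $J^-=\{j\mid c_j<0\}$, and let
\[
 R^\pm=\prod_{i\in J^\pm}(Y_i-1)\prod_{i\notin J^\pm}Y_i .
\]

\begin{lemma}\label{lem:tele}
If $C$ is forward, then
\[
 \sum_{j\in J^+}\fw{C^j}=H\cdot([C]-R^+)
 \qquad\text{and}\qquad
 \sum_{j\in J^-}\fw{C^j}=(H-1)\cdot([C]-R^-).
\]
\end{lemma}

\begin{proof}
Let $J$ be $J^+$ or $J^-$. Renumber so that $J=\{1,\dots,r\}$ and the vectors
$v_1/|c_1|,\dots,v_r/|c_r|$ increase lexicographically; they are distinct by
linear independence. For $j\in J$, consider the generators in \eqref{eq:pivot}.
\begin{itemize}
\item The vector $v_j/c_j$ is forward if $J=J^+$ and backward if $J=J^-$.
\item For $i\notin J$ we have $c_i/c_j\leq0$, so $v_i-\frac{c_i}{c_j}v_j$ is forward.
\item For $i\in J\setminus\{j\}$ the vector
 $v_i-\frac{c_i}{c_j}v_j=|c_i|\bigl(\frac{v_i}{|c_i|}-\frac{v_j}{|c_j|}\bigr)$
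 is backward exactly if $i<j$.
\end{itemize}
With $G=H$ for $J=J^+$ and $G=H-1$ for $J=J^-$, formula \eqref{eq:flip} therefore
reads
\[
 \fw{C^j}=G\cdot\prod_{i<j}(Y_i-1)\prod_{j<i\leq r}Y_i\cdot\prod_{i\notin J}Y_i .
\]
Sum over $j\in J$ and apply \eqref{eq:tele}.
\end{proof}

\begin{theorem}\label{thm:rules}
Let $C$ be forward. The following identities hold at every point of $\RR^d$.
\begin{enumerate}
\item[(a)] If $h(q)<0$, then $H\cdot[C]=\sum_{j\in J^+}\fw{C^j}$.
\item[(b)] If $h(q)\geq0$, then $H\cdot[C]=[C]+\sum_{j\in J^-}\fw{C^j}$.
\item[(c)] If $h(q)=0$ and $(-1)^{o_k}c_k>0$ for some $k$, then
 $[C]=\sum_{j\in J^+}\fw{C^j}-\sum_{j\in J^-}\fw{C^j}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Wherever $R^+\neq0$, we have $c_iy_i\leq0$ for all $i$, and so $h\leq h(q)$ by
\eqref{eq:h}. Likewise $h\geq h(q)$ wherever $R^-\neq0$. Hence $HR^+=0$ in case (a)
and $(H-1)R^-=0$ in case (b), and Lemma~\ref{lem:tele} gives both formulas.

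In case (c), consider a point where $R^+\neq0$. Either $c_k>0$, $o_k=0$ and
$Y_k=0$, or $c_k<0$, $o_k=1$ and $Y_k=1$. Both give $c_ky_k<0$, so $h<0$. Thus
$HR^+=0$, and the formula in (a) holds along with the one in (b). Subtract them.
\end{proof}

For example, let $C$ be the closed quadrant and $h=\beta-x_1-x_2$ with
$\beta\geq0$. Then (b) says
\[
 HY_1Y_2=Y_1Y_2+(H-1)Y_1+(H-1)(Y_2-1).
\]
This writes a triangle as a signed sum of three forward cones. It stays valid for
$\beta=0$, when the triangle is a point.

\section{Polyhedral Omega -- the Algorithm Revisited}\label{sec:alg}

\subsection{Lifting and Elimination}

Let $h_i=x_i$ for $i\leq d$, and let $h_{d+1},\dots,h_{d+m}$ be the entries of
$Ax-b$, beginning with the last. Write $a_i$ for the linear part of $h_i$.

\begin{algorithm}[Elimination]\label{alg:elim}
Start with the single term $[\RR^d_{\geq0}]$. In round $k=1,\dots,m$, put
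$h=h_{d+k}$ and replace each $[C]$ in the current sum by the right-hand side of
Theorem~\ref{thm:rules}(a) or (b), whichever applies. Store each cone with its
primitive generators in sorted order, and collect equal cones.
\end{algorithm}

All cones stay forward, and round $k$ multiplies the sum by the indicator function
of $h_{d+k}\geq0$. The output is therefore an identity
\begin{equation}\label{eq:output}
 [P]=\sum_{i=1}^n\alpha_i[C_i],\qquad\alpha_i\in\ZZ .
\end{equation}

This is the procedure $\mathsf{elim}(\mathsf{macmahon}(A,b))$ of \cite{BZ}. Indeed,
the MacMahon lifting is the graph of $x\mapsto Ax-b$ over the orthant. Working with
it means that each generator $v$ is stored with the extra coordinates $a_lv$, and
each apex $q$ with the extra coordinates $h_l(q)$, for the constraints $h_l$ not
yet imposed. The formulas in \eqref{eq:pivot} preserve this format, and the extra
coordinates affect neither forwardness nor primitivity. In
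\cite[Algorithm~3]{BZ}, the last coordinates of the apex and of the generators are
our $h(q)$ and $c_i$. The index sets, new apices and openness vectors there are the
ones above, and the new generators, before they are made primitive, are those of
\eqref{eq:pivot} multiplied by $|c_j|$. We use this lifted format when we estimate
the running time.

\subsection{From Cones to Rational Functions}\label{sec:convert}

For finitely many forward vectors, the linear form
$(1,\varepsilon,\dots,\varepsilon^{d-1})$ is positive on all of them once
$\varepsilon>0$ is small. So the series of finitely many forward cones converge on
a common open set. Identities such as \eqref{eq:output} therefore pass to rational
functions, and it remains to convert a single forward cone $C=(V,q,o)$.

Call $M\in\ZZ^{d\times d}$ a \emph{normal matrix} of $C$ if $MV$ is diagonal and
non-singular, that is, if its rows are normals of the facets. Put $D=|\det M|$.

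\begin{lemma}\label{lem:normal}
The entries of $V$ are bounded in absolute value by the largest absolute value of
a minor of $M$ of order $d-1$. Moreover, $|\det V|\leq D^{d-1}$ and
$D\ZZ^d\subseteq V\ZZ^d$.
\end{lemma}

\begin{proof}
Up to sign, $W=DM^{-1}$ is the adjugate of $M$. Its $j$-th column is an integer
vector parallel to the primitive vector $v_j$, hence an integer multiple of $v_j$.
The claims follow, since $|\det W|=D^{d-1}$ and $WM=D\cdot\mathrm{Id}$.
\end{proof}

\subsubsection*{Listing the Fundamental Parallelepiped}

Let $\Pi$ be the set of points with $y_j\in[0,1)$ where $o_j=0$ and $y_j\in(0,1]$
where $o_j=1$. Its translates by $V\ZZ^d_{\geq0}$ partition $C$, so
\begin{equation}\label{eq:par}
 \Phi_C(z)=\frac{\sum_{u\in\Pi\cap\ZZ^d}z^u}{\prod_{j=1}^d(1-z^{v_j})}.
\end{equation}
Every coset $r+V\ZZ^d$ meets $\Pi$ in exactly one point, namely
\begin{equation}\label{eq:round}
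 u(r)=r-\sum_{j=1}^d k_jv_j,\qquad
 k_j=\begin{cases}\lfloor y_j(r)\rfloor&\text{if }o_j=0,\\
                  \lceil y_j(r)\rceil-1&\text{if }o_j=1.\end{cases}
\end{equation}
If $V\ZZ^d$ has a triangular basis with positive diagonal entries $g_1,\dots,g_d$,
then the integer vectors $r$ with $0\leq r_i<g_i$ represent each coset in $\ZZ^d$
once. Applying \eqref{eq:round} to them lists the $|\det V|$ points of
$\Pi\cap\ZZ^d$.

\subsubsection*{Barvinok's Recursion}

Start with the normal matrix $M$ whose rows are primitive. If $D=1$, then
$|\det V|=1$ by Lemma~\ref{lem:normal}, and the numerator of \eqref{eq:par} is the
monomial $z^{u(0)}$.

Suppose $D>1$. By Minkowski's theorem, a lattice of determinant $\Delta$ in $\RR^d$
contains a non-zero vector of maximum norm at most $\Delta^{1/d}$. So a non-zero
vector $\gamma$ of least maximum norm in the lattice of row vectors $\ZZ^dM^{-1}$
satisfies $\|\gamma\|_\infty\leq D^{-1/d}$. Put $a=\gamma M\in\ZZ^d$ and
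$h(x)=a(x-q)$. Then $c_j=\gamma_j(MV)_{jj}$, and these numbers are not all zero.
Replacing $\gamma$ by $-\gamma$ if necessary, we can apply
Theorem~\ref{thm:rules}(c). It writes $[C]$ as a signed sum of at most $d$ forward
cones $\flip(C^j)$ with apex $q$. Replacing row $j$ of $M$ by $a$ gives a normal
matrix of $\flip(C^j)$, whose determinant has absolute value
\begin{equation}\label{eq:drop}
 |\gamma_j|\,D\leq D^{1-1/d}.
\end{equation}
We recurse on these cones with these matrices.

\section{Complexity of the Algorithm}\label{sec:complexity}

Logarithms are binary. An integer has \emph{size} at most $s$ if its absolute value
is less than $2^{s-1}$, and the size of a fraction is the sum of the sizes of its
numerator and denominator. We count bit operations, with cost $O(\ell^2)$ for
multiplication, division and the extended Euclidean algorithm on $\ell$-bit
integers. Let all entries of $A$ and $b$ have size at most $s$, and put
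\[
 L=ds\log d,\qquad\qquad\kappa=\frac{\log d}{\log\frac{d}{d-1}} .
\]
We assume $m\geq1$ and $s,d\geq2$. (For $d=1$ the set $P$ is an interval, and the
bounds of \cite{BZ}, which contain the factor $\log d$, are not meant for this
case.)

\subsection{Structure of the Cones}

\begin{theorem}\label{thm:structure}
After round $k$ of Algorithm~\ref{alg:elim} there are at most $\binom{d+k}{d}$
cones. Each of them has a normal matrix $M$ consisting of $d$ of the rows $a_i$,
with $D<2^{L-1}$. The entries of its generators have size at most $L$, those of its
apex have size at most $2L$, and $|\det V|\leq(d2^s)^{d^2}$.
\end{theorem}

\begin{proof}
A pivot exchanges one inequality for the new one, and a flip negates some
inequalities. So each cone is defined by inequalities $h_i\geq0$ or $h_i<0$, one
for each $i$ in a $d$-subset $B$ of $\{1,\dots,d+k\}$. The set $B$ determines the
cone: the hyperplanes $h_i=0$ determine the apex and the edge lines, forwardness
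selects a direction on each line, and that direction decides between $h_i\geq0$ and
$h_i<0$. This gives the count.

Let $M$ have rows $a_i$, $i\in B$. Consider the $d\times(d+1)$ coefficient matrix
of the equations $h_i=0$, $i\in B$. By Hadamard's inequality, its minors have
absolute value less than $(\sqrt d\,2^{s-1})^d$. This is at most $2^{L-1}$, because
\[
 L-d(s-1)-\tfrac d2\log d=d(s-1)(\log d-1)+\tfrac d2\log d\geq1 .
\]
Cramer's rule now bounds $q$, and Lemma~\ref{lem:normal} bounds $V$ and gives
$|\det V|\leq D^{d-1}\leq(d2^s)^{d^2}$.
\end{proof}

We let each stored generator carry the index of its constraint $h_i$, so that $M$
is available at no significant cost.

\subsection{Cost of Elimination}

\begin{lemma}\label{lem:cost-elim}
Algorithm~\ref{alg:elim} runs in time
$O\bigl(\binom{d+m-1}{d}\,m\,d^3(d+m)^2s^2\log^2d\bigr)$.
\end{lemma}

\begin{proof}
Each of the $m$ rounds treats at most $\binom{d+m-1}{d}$ cones, and each of these
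yields at most $d+1$ new ones. In the lifted format a cone has $O(d(d+m))$ entries,
all of size $O(L)$ by Theorem~\ref{thm:structure}. Computing a new cone from
\eqref{eq:pivot}, making its generators primitive, flipping and sorting them takes
time $O(d(d+m)L^2)$. Inserting it into a balanced search tree with at most
$2^{d+m}$ entries takes $O(d+m)$ comparisons, each of cost $O(d(d+m)L)$. This also
covers the update of its multiplicity, which has absolute value at most $(d+1)^m$.
So each new cone costs
\[
 O\bigl(d(d+m)L\,(L+d+m)\bigr)=O\bigl(d^2(d+m)^2s^2\log^2d\bigr).\qedhere
\]
\end{proof}

\subsection{Cost of Conversion}

\begin{lemma}\label{lem:cost-par}
For a cone output by Algorithm~\ref{alg:elim}, the points of $\Pi\cap\ZZ^d$ can be
listed with preprocessing time $O(d^3L^2)$ and delay $O(d^2L^2)$.
\end{lemma}

\begin{proof}
Compute $D$ by fraction-free Gaussian elimination \cite{Bareiss}, which takes
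$O(d^3)$ arithmetic operations on minors of $M$. Since $D\ZZ^d\subseteq V\ZZ^d$, a
triangular basis of $V\ZZ^d$ can be computed modulo $D$, as in \cite{DKT}. Keep $d$
working columns, initially those of $V$. For $i=1,\dots,d$, take the extra column
$De_i$ and combine it with each working column in turn, by a unimodular $2\times2$
operation that clears row $i$ of the working column. After each operation, reduce
the entries below row $i$ modulo $D$. Then set the extra column aside; its $i$-th
entry $g_i$ divides $D$. At all times, the columns in hand together with the unused
vectors $De_l$ generate $V\ZZ^d$. In the end the working columns vanish, so the
columns set aside form a triangular basis. There are $d^2$ operations, each of cost
$O(dL^2)$.

If $h_i$ is the constraint attached to $v_j$, then $y_j=h_i/(a_iv_j)$. Hence each
evaluation of \eqref{eq:round} takes $O(d^2)$ operations on numbers of size $O(L)$.
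\end{proof}

\begin{lemma}\label{lem:cost-barv}
Let $C$ be a forward cone whose entries have size at most $\sigma$. If the recursion
of Section~\ref{sec:convert} starts with $D\geq2$, it ends with at most
$d(\log D)^\kappa$ unimodular cones. It computes the resulting expression for
$\Phi_C$ within a time $t(d,\sigma)$ that is polynomial in $\sigma$ for fixed $d$.
\end{lemma}

\begin{proof}
By \eqref{eq:drop}, the determinant at depth $k$ has absolute value at most
$D^{(1-1/d)^k}$. A cone is split only if this is at least $2$, which forces
$k\leq k_0:=\log\log D/\log\frac{d}{d-1}$. So there are at most
$d^{1+k_0}=d(\log D)^\kappa$ leaves.

Now fix $d$. The initial matrix $M$ is read off from $V^{-1}$ and has entries of
size $O(\sigma)$, so the recursion tree has polynomial size and depth
$O(\log\sigma)$. As $\|\gamma\|_\infty\leq1$, the largest entry of $M$ grows by a
factor of at most $d$ per level. By Lemma~\ref{lem:normal}, all cones therefore
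have entries of size $O(\sigma)$.

It remains to find $\gamma$. The algorithm of \cite{LLL} computes, in polynomial
time, a basis $w_1,\dots,w_d$ of a given rational lattice of determinant $\Delta$
with $\prod\|w_i\|_2\leq2^{d(d-1)/4}\Delta$. Minimality of $\gamma$ gives
$\|\gamma\|_2\leq\sqrt d\,\|w_i\|_2$ for all $i$. By Cramer's rule and Hadamard's
inequality, the coordinates of $\gamma$ in this basis have absolute value at most
$\sqrt d\,2^{d(d-1)/4}$. This leaves a constant number of candidates.
\end{proof}

\subsection{Summary of the Analysis}

\begin{theorem}\label{thm:main}
Let the entries of $A\in\ZZ^{m\times d}$ and $b\in\ZZ^m$ have size at most $s$, and
let $P=\{x\in\RR^d\mid Ax\geq b,\ x\geq0\}$.
\begin{enumerate}
\item Lifting and elimination compute symbolic cones $C_1,\dots,C_n$ and integers
$\alpha_i$ with $[P]=\sum_i\alpha_i[C_i]$ in time
\[
 O\Bigl(\tbinom{d+m-1}{d}\,m\,d^3(d+m)^2s^2\log^2d\Bigr),
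\]
which is polynomial if $d$ or $m$ is fixed. We have $n\leq\binom{d+m}{d}$, and the
fundamental parallelepiped of $C_i$ contains $n_i\leq(d2^s)^{d^2}$ lattice points.

\item From this list, which supplies the $\alpha_i$ and the generators $v_{i,j}$,
an expression for $\Phi_P$ can be obtained in either of two ways.
\begin{enumerate}
\item Enumeration of the fundamental parallelepipeds gives
\[
 \Phi_P(z)=\sum_{i=1}^n\alpha_i\,
 \frac{\sum_{j=1}^{n_i}z^{u_{i,j}}}{\prod_{j=1}^d(1-z^{v_{i,j}})} .
\]
The $u_{i,j}$ are listed with delay $O(d^4s^2\log^2d)$ after preprocessing time
$O(nd^5s^2\log^2d)$. The total time is
$O\bigl(\binom{d+m}{d}\,d^{d^2+4}\,2^{sd^2}s^2\log^2d\bigr)$.

\item Barvinok decomposition gives
\[
 \Phi_P(z)=\sum_{i=1}^n\alpha_i\sum_{k=1}^{N_i}
 \frac{\pm z^{p_{i,k}}}{\prod_{j=1}^d(1-z^{w_{i,k,j}})}
\]
in time $O\bigl(\binom{d+m}{d}\,t(d,2ds\log d)\bigr)$, where $t(d,\sigma)$ is
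polynomial in $\sigma$ for fixed $d$. The number $N=\sum_iN_i$ of summands is at
most $\binom{d+m}{d}\,d\,(ds\log d)^\kappa$.
\end{enumerate}
\end{enumerate}
In particular, Problem~\ref{prb} is solved in polynomial time for fixed $d$.
\end{theorem}

\begin{proof}
Part (1) is \eqref{eq:output} together with Theorem~\ref{thm:structure} and
Lemma~\ref{lem:cost-elim}. For (2a), apply \eqref{eq:par} and
Lemma~\ref{lem:cost-par} to each $C_i$, and use the bounds on $n$ and $n_i$. For
(2b), apply Lemma~\ref{lem:cost-barv} to each $C_i$. By
Theorem~\ref{thm:structure} we may take $\sigma=2L$. Also $\log D\leq L$, because
making the rows of a normal matrix primitive cannot increase $D$.
\end{proof}

Each bound of \cite[Theorem~4.13]{BZ} follows. The time stated there for (1) is
\[
 O\Bigl(s^2\tbinom{d+m-1}{d}(d+m)^3d^2m^2\log^2d\,\log^2(d+m)\Bigr).
\]
In (2a), the powers of $d$ are $d^6$, $d^{11}$ and $d^{d^2+11}$ in place of our
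$d^4$, $d^5$ and $d^{d^2+4}$. In (2b), the bound on $N$ has $d^2s\log d$ in place
of our $ds\log d$. The remaining bounds are the same.

\section{Relation to Other Work}\label{sec:related}

\subsection{The Original Proof}

The algorithm, the notion of a symbolic cone, and the idea of counting cones by
$d$-subsets of the constraints are due to Breuer and Zafeirakopoulos \cite{BZ}.
They find the vertex cones of a truncated cone, apply Brion's theorem modulo
polyhedra containing lines, and pass to an exact identity by the
Lawrence--Varchenko theorem. If the apex lies on the hyperplane, the truncated cone
need not be simplicial, and they take a limit by Liu's theorem
\cite[Theorem~3.3]{BZ}. Lemma~\ref{lem:tele} and Theorem~\ref{thm:rules} replace
all of this. They never refer to the faces of the truncated cone, which is why
degeneracy plays no role.

Our elimination procedure is theirs, but the two conversion routines differ. For
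(2a) they list the same points using the Smith normal form. For (2b) they quote a
version of Barvinok's decomposition that inserts a new generator, whereas ours
inserts a new facet. Their version can be substituted: the time bound in (2b) holds
for any routine that takes time $t(d,\sigma)$ on one cone, and the estimate
$\log|\det V|\leq(d-1)L\leq d^2s\log d$ turns the usual count
$d(\log|\det V|)^\kappa$ into their bound on $N$.

\subsection{Constant Term Methods}

The \texttt{SimpCone[S]} algorithm of Xin, Xu and Zhang \cite{XXZ} contains
Polyhedral Omega as a special case and does not need Brion's theorem either. It is
justified by partial fractions in iterated Laurent series with fractional
exponents, using sums over roots of unity, and it yields identities of generating
functions. Xin and Zhang \cite{XZ} continue from there to a polynomial time
algorithm in fixed dimension, based on root averages, Minkowski's theorem and Smith
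normal forms. These methods offer more freedom in choosing a decomposition. For
Theorem~\ref{thm:main}, the identity \eqref{eq:tele} makes this apparatus
unnecessary, and it gives the identity of indicator functions required in part (1).

\subsection{Polyhedral Methods}

Calculating with products of indicator functions of half-spaces goes back to
Varchenko and Gelfand \cite{VG}, and $HR^+=0$ is a relation of the kind they
consider. Berline and Vergne \cite{BerV} treat the Lawrence--Varchenko
decomposition as a polynomial in such functions and compare it with the
Brianchon--Gram decomposition. Their formula for a simplex has the two-term shape
of the right-hand side of \eqref{eq:tele}. Beck, Haase and Sottile \cite{BHS} give
elementary proofs of the Brion and Lawrence--Varchenko formulas by triangulation
and irrational shifts.

Modulo polyhedra containing lines, Theorem~\ref{thm:rules}(c) is the known dual of
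a stellar decomposition; see \cite{BriV} and \cite[Section~3.2]{BBKV}. K\"oppe and
Verdoolaege \cite{KV} obtained an exact half-open form of the primal splitting
rule. The choice of $\gamma$ and the depth estimate are Barvinok's
\cite{Barvinok}. Working with normals is the dual variant of his algorithm
\cite{BP}, and finding $\gamma$ by basis reduction and enumeration follows Dyer and
Kannan \cite{DK}. Listing a parallelepiped by means of a triangular basis is also
standard \cite{BIS}. What we add is the observation that sorting the vectors
$v_i/|c_i|$ makes the flipped pivots telescope, so that one computation proves both
rules, including their boundary behavior.

\section{Summary and Outlook}\label{sec:summary}

Polyhedral Omega and Barvinok's recursion both exchange one inequality of a forward
cone and then flip the result. The identity \eqref{eq:tele} shows that both are
correct, and the minors of the input control the size of the cones produced by
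elimination. The proof of Theorem~\ref{thm:rules} uses the lexicographic order only
as a total order compatible with addition and positive scaling, so any other such
order would serve. It would be interesting to know whether a good choice of order
can noticeably reduce the number of terms generated before they are collected.

\end{document}
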